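\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\bm x}
\newcommand{\y}{\bm y}
\newcommand{\vv}{\bm v}
\newcommand{\e}{\bm e}
\newcommand{\one}{\bm 1}

\title{On the general solution of Aumann's balancing equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all continuous, symmetric, strictly increasing binary means that satisfy Aumann's balancing equation. They are described by one-parameter families of generators and need not be quasi-arithmetic, even when they are homogeneous and have a locally Lipschitz gradient. This answers questions of T.~Kiss and of Ra\"issouli and Furuichi, and disproves a conjecture of Horwitz. In the opposite direction, we show that a continuous, symmetric, strict balanced mean of any number of variables is quasi-arithmetic if it is twice differentiable at each point of the diagonal. Aumann's theorem of 1935 required analyticity. For three or more variables, a locally Lipschitz gradient is also sufficient.
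\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a nonempty open real interval. The quasi-arithmetic mean with a continuous strictly increasing generator $\varphi:I\to\R$ is
\[
M(x_1,\dots,x_n)=\varphi^{-1}\Bigl(\frac1n\sum_{i=1}^n\varphi(x_i)\Bigr).
\]
For $n=2$ it satisfies \emph{Aumann's balancing equation}
\begin{equation}\label{eq:aumann}
M\bigl(M(x,u),M(u,y)\bigr)=u,\qquad u=M(x,y).
\end{equation}
Aumann~\cite{Aumann1935} proved that there are no other analytic symmetric solutions. Whether there are other continuous, symmetric, strict solutions is stated as an open problem by T.~Kiss~\cite{Kiss2021} and by Kiss and Nagy~\cite{KissNagy}. They also ask which additional assumptions make a solution quasi-arithmetic. This paper treats both questions.

We call $M:I^n\to I$ a \emph{mean} if $\min\x\le M(\x)\le\max\x$ for all $\x\in I^n$. For $1\le k\le n$, let $\x^{[k]}$ be obtained from $\x$ by replacing $x_k$ with $M(\x)$, and put
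\[
\x^{[0]}\coloneqq\bigl(M(\x^{[1]}),\dots,M(\x^{[n]})\bigr).
\]
A mean $M$ is
\begin{itemize}
\item \emph{strict} if $\min\x<M(\x)<\max\x$ for every nonconstant $\x$,
\item \emph{symmetric} if it is invariant under permutations of the variables,
\item \emph{balanced} if $M(\x^{[0]})=M(\x)$ for every $\x$.
\end{itemize}
For symmetric binary means, the last condition is \eqref{eq:aumann}. \emph{Strictly increasing} will mean strictly increasing in each variable. Such means are strict.

A \emph{dyadic scale} on $I$ is a family $(\varphi_s)_{s\in\R}$ of continuous strictly increasing functions $I\to\R$ such that $\varphi_{s+1}=2\varphi_s$ and, for all $x<y$, the function $s\mapsto\varphi_s(y)-\varphi_s(x)$ is continuous and strictly increasing. This function then maps $\R$ onto $(0,\infty)$. Our first result solves \eqref{eq:aumann} without differentiability assumptions.

\begin{thm}\label{thm:general}
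A mean $M:I^2\to I$ is continuous, symmetric, strictly increasing and balanced if and only if there is a dyadic scale $(\varphi_s)$ such that, for $x\ne y$,
\begin{equation}\label{eq:general}
M(x,y)=\varphi_s^{-1}\Bigl(\frac{\varphi_s(x)+\varphi_s(y)}2\Bigr),
\quad\text{where }|\varphi_s(y)-\varphi_s(x)|=1 .
\end{equation}
The set $\{\varphi_s+c:s,c\in\R\}$ is determined by $M$. The mean is quasi-arithmetic if and only if any two of the $\varphi_s$ differ by a positive affine change.
\end{thm}

The new solutions can be quite regular.

\begin{thm}\label{thm:example}
There is a symmetric, strictly increasing, balanced binary mean on $(0,\infty)$ which is homogeneous, is real analytic off the diagonal, has a locally Lipschitz gradient on $(0,\infty)^2$, and is not quasi-arithmetic.
\end{thm}

Slightly more regularity excludes them. We say that $M$ is \emph{twice differentiable at a point} if it has a second-order Taylor expansion there. No derivatives at nearby points are required.

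\begin{thm}\label{thm:rigid}
Let $n\ge2$ and let $M:I^n\to I$ be a continuous, symmetric, strict, balanced mean. Then $M$ is quasi-arithmetic in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ is twice differentiable at $(t,\dots,t)$ for every $t\in I$;
\item $n\ge3$ and $M$ has a locally Lipschitz gradient.
\end{enumerate}
\end{thm}

For $n=2$, part~(i) is sharp in two respects. By Theorem~\ref{thm:example}, a locally Lipschitz gradient is not enough. By Example~\ref{exa:kink}, the hypothesis cannot be dropped at even one point of the diagonal.

Section~\ref{sec:history} reviews earlier work. Section~\ref{sec:general} proves Theorems~\ref{thm:general} and~\ref{thm:example}. There the generators $\varphi_s$ are constructed by repeated bisection, and a unique fixed point makes the different levels of bisection compatible. Sections~\ref{sec:diagonal} and~\ref{sec:nary} prove the two parts of Theorem~\ref{thm:rigid}. Section~\ref{sec:applications} applies the results to stable and invariant means, and Section~\ref{sec:questions} states what remains open.

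\section{History of the problem}\label{sec:history}

Equation \eqref{eq:aumann} arose in Aumann's work on raising and lowering the number of arguments of a mean. In~\cite{Aumann1935} he showed that reflexive, symmetric, holomorphic balanced functions are quasi-arithmetic. In~\cite{Aumann1937} he obtained the same conclusion for real Cauchy means. The latter paper is occasionally quoted for the existence of a counterexample. Our description of it follows \cite{Kiss2021,KissNagy}, according to which no continuous, symmetric, strict counterexample is known.

Later results concern special classes. Berrone~\cite{Berrone2015} generalized the equation by introducing weighting operators, and solved it for a particular class of such operators. T.~Kiss~\cite{Kiss2021} proved that balanced means are quasi-arithmetic within a class containing the Matkowski means $(f+g)^{-1}(f(x)+g(y))$. Kiss and Nagy~\cite{KissNagy} treated Matkowski means of several variables. Balanced binary means are also called \emph{stable}, and Mihokovi\'c~\cite{Mihokovic} computed the asymptotic expansions of homogeneous stable means that possess one.

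The equation should be compared with bisymmetry,
\begin{equation}\label{eq:bisym}
M(M(x,y),M(z,w))=M(M(x,z),M(y,w)).
\end{equation}
Acz\'el~\cite{Aczel} proved that a continuous, symmetric, strictly increasing mean satisfying \eqref{eq:bisym} is quasi-arithmetic. For symmetric means, \eqref{eq:aumann} is the case $z=w=M(x,y)$ of \eqref{eq:bisym}. Ra\"issouli and Furuichi~\cite{RF} record as an open problem whether, conversely, every stable mean satisfies \eqref{eq:bisym}. A related conjecture of Horwitz~\cite{Horwitz} is recalled in Section~\ref{sec:applications}.

\section{The general solution in two variables}\label{sec:general}

In the next four lemmas, $M:I^2\to I$ is a continuous, symmetric, strictly increasing, balanced mean. Put
\[
\Phi_{x,y}(t)\coloneqq M(M(x,t),M(t,y)).
\]
This map, like the dyadic subdivision used below, occurs in Acz\'el's paper~\cite{Aczel}. For bisymmetric means, G.~Kiss and Okamura~\cite{KO} prove that it has a unique fixed point and derive identities from this uniqueness. We use the same device. Since bisymmetry is not available, uniqueness needs a different proof.

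\begin{lem}\label{lem:fixed}
For $x<y$, the only fixed point of $\Phi_{x,y}$ in $[x,y]$ is $M(x,y)$.
\end{lem}

\begin{proof}
The point $u=M(x,y)$ is fixed by \eqref{eq:aumann}. If $x\le t<u$, there is $y'\in[x,y)$ with $M(x,y')=t$, so $t=\Phi_{x,y'}(t)<\Phi_{x,y}(t)$. If $u<t\le y$, there is $x'\in(x,y]$ with $M(x',y)=t$, so $t=\Phi_{x',y}(t)>\Phi_{x,y}(t)$.
\end{proof}

A \emph{chain} is a sequence $x_0<\dots<x_N$ in $I$, with $N\ge1$, such that $M(x_{j-1},x_{j+1})=x_j$ for $0<j<N$. A \emph{gauge} on a subinterval $J$ is a continuous strictly increasing function $\varphi:J\to\R$ such that
\begin{equation}\label{eq:gauge}
\varphi(M(x,y))=\frac{\varphi(x)+\varphi(y)}2
\quad\text{whenever }\varphi(y)-\varphi(x)\in2^{\Z}.
\end{equation}
Here $2^\Z=\{2^k:k\in\Z\}$. If $\varphi$ is a gauge, so is $2^k\varphi+c$ for $k\in\Z$ and $c\in\R$.

\begin{lem}\label{lem:chain}
For every chain there is a gauge $\varphi$ on $[x_0,x_N]$ with $\varphi(x_j)=j$.
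\end{lem}

\begin{proof}
Refine the chain by inserting all the points $M(x_j,x_{j+1})$. The result satisfies the chain condition at the new points by definition, and at the old points by \eqref{eq:aumann}. Repeated refinement gives a strictly increasing function $\gamma$ on the dyadic rationals of $[0,N]$, with $\gamma(j)=x_j$, whose restriction to $2^{-k}\Z$ is a chain for every $k\ge0$.

Let $\delta_k$ be the largest step of this chain. Given $\varepsilon>0$, compactness provides $\eta>0$ such that $x+\eta\le M(x,y)\le y-\eta$ whenever $x,y\in[x_0,x_N]$ and $y-x\ge\varepsilon$. Thus $\delta_{k+1}\le\max\{\varepsilon,\delta_k-\eta\}$. It follows that $\delta_k\to0$, and $\gamma$ extends to an increasing homeomorphism $[0,N]\to[x_0,x_N]$.

We claim that, for $h\in2^\Z$,
\begin{equation}\label{eq:mid}
M(\gamma(t-h),\gamma(t+h))=\gamma(t),\qquad h\le t\le N-h .
\end{equation}
For $t\in2^{-k}\Z$ and $h=2^{-k}$, this is the chain condition. Suppose it holds for some $h\ge2^{-k}$ and all admissible $t\in2^{-k}\Z$. For such a $t$ with $2h\le t\le N-2h$, apply it at $t-h$, $t$ and $t+h$. This shows that $\gamma(t)$ is fixed by $\Phi_{\gamma(t-2h),\gamma(t+2h)}$, so Lemma~\ref{lem:fixed} gives \eqref{eq:mid} for $2h$. Hence \eqref{eq:mid} holds for all dyadic $t$, and by continuity for all $t$. Take $\varphi=\gamma^{-1}$.
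\end{proof}

\begin{lem}\label{lem:order}
The difference of two gauges on the same interval $J$ is either constant or strictly monotone.
\end{lem}

\begin{proof}
Let $\varphi,\psi$ be gauges and let $[a,b]\subset J$. Suppose that the maximum of $\psi-\varphi$ on $[a,b]$ is not attained at an endpoint, and let $u$ be the least point where it is attained. Normalize $\varphi(u)=\psi(u)=0$. Then $\psi<\varphi$ on $[a,u)$ and $\psi\le\varphi$ on $[u,b]$. For small $h\in2^\Z$ we get $\varphi^{-1}(-h)<\psi^{-1}(-h)$ and $\varphi^{-1}(h)\le\psi^{-1}(h)$. Therefore
\[
u=M(\varphi^{-1}(-h),\varphi^{-1}(h))<M(\psi^{-1}(-h),\psi^{-1}(h))=u,
\]
which is impossible. The same argument applies to $\varphi-\psi$. Thus, on every compact subinterval, $\psi-\varphi$ lies between its values at the endpoints, and so it is monotone.

If it is not strictly monotone, we may add a constant so that $K=\{\varphi=\psi\}$ is a non-degenerate interval, closed in $J$. Suppose that $b\coloneqq\sup K<\sup J$. For small $h\in2^\Z$, choose $x\in K$ and $y,y'\in J$ with
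\[
\varphi(x)=\varphi(b)-h,\qquad \varphi(y)=\psi(y')=\varphi(b)+h.
\]
Then $M(x,y)=b=M(x,y')$. Hence $y=y'\in K$, although $y>b$. The left endpoint is treated in the same way, so $K=J$.
\end{proof}

\begin{lem}\label{lem:global}
For $a<b$ in $I$ there is exactly one gauge $\varphi$ on $I$ with $\varphi(a)=0$ and $\varphi(b)=1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:order}, there is at most one such gauge on any interval containing $a$ and $b$. It therefore suffices to find one on each $[a',b']\subset I$ with $a'<a<b<b'$. Any two points form a chain, so Lemma~\ref{lem:chain} gives a gauge $\psi$ on a neighborhood of $[a',b']$. Choose $\delta>0$ such that its range contains $\psi(a')-\delta$ and $\psi(b')+\delta$. Refine the chain $(a,b)$, say $k$ times, until all its $\psi$-increments are less than $\delta/2$.

Let $x<u$ be the last two points. Choose $h\in2^\Z$ with $h\le\psi(u)-\psi(x)\le2h$, so that $2h<\delta$, and write $z_r=\psi^{-1}(\psi(u)+r)$. Since $z_{-2h}\le x\le z_{-h}$, we have
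\[
M(x,z_h)\le M(z_{-h},z_h)=u=M(z_{-2h},z_{2h})\le M(x,z_{2h}).
\]
Thus some $y\in[z_h,z_{2h}]$ satisfies $M(x,y)=u$ and prolongs the chain. The new increment again lies in $[h,2h]$. We can repeat this with the same $h$ as long as the last point is at most $b'$, and we pass $b'$ after finitely many steps. Prolong the chain beyond $a'$ in the same way. Lemma~\ref{lem:chain} now gives a gauge on $[a',b']$ whose increment over $[a,b]$ is $2^k$. Multiply it by $2^{-k}$ and add a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $\Delta_{x,y}\varphi=\varphi(y)-\varphi(x)$.

Suppose first that $M$ has the stated properties. Let $\mathcal G$ be the set of gauges on $I$ modulo additive constants. Write $\varphi\prec\psi$ if $\psi-\varphi$ is strictly increasing. By Lemma~\ref{lem:order} this is a total order, and $\Delta_{x,y}:\mathcal G\to(0,\infty)$ is strictly increasing for each $x<y$. We show that its image $S$ is all of $(0,\infty)$. It is nonempty, and $2S=S$.

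The set $S$ is closed in $(0,\infty)$. Indeed, let $\psi_m$ be gauges with $\psi_m(x)=0$ and $\psi_m(y)\to r>0$. For some fixed $k$ we have $2^{-k}\psi_1\prec\psi_m\prec2^k\psi_1$ for all $m$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a continuous strictly increasing function $\psi$. If $\Delta_{p,q}\psi=h\in2^\Z$, then, as $I$ is open, there are $q_m\to q$ with $\Delta_{p,q_m}\psi_m=h$ along this subsequence. Passing to the limit in \eqref{eq:gauge} shows that $\psi$ is a gauge. Hence $r\in S$.

Next, let $\varphi\prec\psi$. Choose $p<q_0$ with $\Delta_{p,q_0}\varphi=h\in2^\Z$. For $q$ slightly less than $q_0$ we have $\Delta_{p,q}\varphi<h<\Delta_{p,q}\psi$. Lemma~\ref{lem:global} provides a gauge with increment $h$ over $[p,q]$, and it lies strictly between $\varphi$ and $\psi$. So $S$ has no two consecutive elements. Together with the preceding properties, this gives $S=(0,\infty)$.

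Fix $a<b$, and let $\varphi_s$ be the gauge with $\varphi_s(a)=0$ and $\varphi_s(b)=2^s$. Then $\varphi_{s+1}=2\varphi_s$. For $x<y$, the map $s\mapsto\Delta_{x,y}\varphi_s$ is an increasing bijection $\R\to(0,\infty)$, hence continuous. Thus $(\varphi_s)$ is a dyadic scale, and \eqref{eq:general} follows from \eqref{eq:gauge}.

Conversely, let $(\varphi_s)$ be a dyadic scale. For $x<y$, let $s(x,y)$ be the solution of $\Delta_{x,y}\varphi_s=1$. Then \eqref{eq:general} defines a symmetric strict mean $M$. If $\Delta_{x,y}\varphi_s=2^k$, then $s(x,y)=s-k$ and $\varphi_{s-k}=2^{-k}\varphi_s$. So every $\varphi_s$ satisfies \eqref{eq:gauge}. Let $s=s(x,y)$ and $u=M(x,y)$. By \eqref{eq:gauge}, the function $\varphi_s-\varphi_s(x)$ takes the values $\frac14,\frac12,\frac34$ at $M(x,u)$, $u$, $M(u,y)$. One more application of \eqref{eq:gauge} gives \eqref{eq:aumann}.

If $y'>y$, then $s'=s(x,y')<s$ and
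\[
\Delta_{x,u}\varphi_{s'}<\Delta_{x,u}\varphi_s=\tfrac12=\Delta_{x,M(x,y')}\varphi_{s'},
\]
so $u<M(x,y')$. Using increments over $[u,y]$ instead, we get $M(x',y)<u$ for $x'<x$. Since $M$ is symmetric and strict, it is strictly increasing. The function $(s,x,y)\mapsto\Delta_{x,y}\varphi_s$, $x<y$, is continuous in $(x,y)$ and is continuous and monotone in $s$, so it is jointly continuous. Hence $s(x,y)$ and $M(x,y)$ are continuous for $x<y$, as each solves a continuous equation that is strictly monotone in the unknown. Every mean is continuous at the points of the diagonal.

Finally, let $(\varphi_s)$ be any scale representing $M$. Each $\varphi_s$ is a gauge. Each gauge has the same increment over $[a,b]$ as some $\varphi_s$, and so differs from it by a constant, by Lemma~\ref{lem:order}. Thus $\{\varphi_s+c\}$ is the set of all gauges on $I$. If $M$ is quasi-arithmetic with generator $\varphi$, then every positive multiple of $\varphi$ is a gauge, and Lemma~\ref{lem:order} shows that each $\varphi_s$ is a positive affine change of $\varphi$. The converse is immediate from \eqref{eq:general}.
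\end{proof}

\begin{exa}\label{exa:kink}
On $\R$, put
\[
\varphi_s(t)=\begin{cases}2^s\,t,&t\le0,\\ 2^{\,s+\frac1{10}\sin2\pi s}\,t,&t\ge0.\end{cases}
\]
This is a dyadic scale, and the ratio of the two slopes depends on $s$. The corresponding balanced mean is therefore not quasi-arithmetic. It equals $(x+y)/2$ whenever $xy\ge0$, so it is analytic near every diagonal point except the origin.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\sigma(s,t)$ solve $\partial_t\sigma=\sin2\pi\sigma$ with $\sigma(s,0)=s$. This function is real analytic on $\R^2$, and
\[
\partial_s\sigma>0,\qquad\sigma(s+1,t)=\sigma(s,t)+1,\qquad\sigma(s,c+t)=\sigma(\sigma(s,c),t).
\]
Hence $\varphi_s(t)=\int_0^t2^{\sigma(s,\tau)}\,d\tau$ is a dyadic scale on $\R$. Let $N$ be its mean. The quotient $\varphi_s''(0)/\varphi_s'(0)=\log2\cdot\sin2\pi s$ depends on $s$, so $N$ is not quasi-arithmetic. Since $\varphi_s(c+t)-\varphi_s(c)=\varphi_{\sigma(s,c)}(t)$, the mean $N$ commutes with translations. Thus
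\[
N(x,y)=\frac{x+y}2+r(|y-x|),\qquad r(h)=N(0,h)-\frac h2 .
\]

We can write
\[
\varphi_s(h)=2^shF(s,h),\qquad \varphi_s^{-1}\bigl(\tfrac12\varphi_s(h)\bigr)=\tfrac h2+h^2R(s,h),
\]
where $F>0$ and $R$ are analytic on $\R^2$ and $1$-periodic in $s$, and $F(s,0)=1$. For $h>0$ we have $r(h)=h^2R(s(h),h)$, where $s(h)$ solves $\varphi_s(h)=1$, that is,
\[
s+\log_2F(s,h)=-\log_2h .
\]
As $\partial_s\varphi_s(h)>0$, the functions $s(h)$ and $r(h)$ are analytic for $h>0$. As $h\to0$, the $s$-derivative of the left-hand side tends to $1$ uniformly in $s$. Implicit differentiation gives $s'(h)=O(h^{-1})$ and $s''(h)=O(h^{-2})$. By periodicity, $r=O(h^2)$, $r'=O(h)$ and $r''=O(1)$. Therefore $N$ has a locally Lipschitz gradient. The mean $\exp N(\log x,\log y)$ has all the required properties.
\end{proof}

\section{Differentiability on the diagonal}\label{sec:diagonal}

In this section, $n\ge2$ and $M:I^n\to I$ is a continuous, strict, balanced mean. Put
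\[
A(\x)=\frac1n\sum_ix_i,\quad V(\x)=\frac1n\sum_i(x_i-A(\x))^2,\quad \|\x-t\|=\max_i|x_i-t| .
\]
Let $[\x]=[\min\x,\max\x]$ and let $d(\x)$ be its length. Then $d^2/(2n)\le V\le d^2$. Both parts of Theorem~\ref{thm:rigid} will follow from one criterion.

\begin{prop}\label{prop:criterion}
Suppose that, as $\|\x-t\|\to0$,
\begin{equation}\label{eq:big}
M(\x)=A(\x)+O(\|\x-t\|^2)
\end{equation}
for every $t\in I$, and that for almost every $t$ there is $\kappa(t)\in\R$ with
\begin{equation}\label{eq:small}
M(\x)=A(\x)+\tfrac12\kappa(t)V(\x)+o(\|\x-t\|^2).
\end{equation}
Then $M$ is quasi-arithmetic.
\end{prop}

For a function $f$ of one variable, define
\[
D_f(\x)\coloneqq\frac1n\sum_if(x_i)-f(M(\x)).
\]
Thus a continuous strictly increasing $\varphi$ generates $M$ exactly when $D_\varphi=0$. The balancing property gives
\begin{equation}\label{eq:additive}
(n-1)D_f(\x)=nD_f(\x^{[0]})+\sum_{k=1}^nD_f(\x^{[k]}).
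\end{equation}
Indeed, put $u=M(\x)$ and $u_k=M(\x^{[k]})$. The first term on the right is $\sum_kf(u_k)-nf(u)$, and the sum is $\frac{n-1}n\sum_if(x_i)+f(u)-\sum_kf(u_k)$.

We first localize inequalities for $D_f$. Localization results for equalities between means appear in \cite{Berrone2000,Kiss2021}.

\begin{lem}\label{lem:local}
Let $f$ be continuous on an interval $J\subset I$. Suppose that for each $t\in J$ there is $\delta(t)>0$ such that $D_f(\x)\ge0$ whenever $t\in[\x]\subset J$ and $d(\x)<\delta(t)$. Then $D_f\ge0$ on $J^n$.
\end{lem}

\begin{proof}
Call $\y\in J^n$ \emph{bad} if $D_f(\y)<0$, and suppose that a bad tuple $\x_1$ exists. Choose bad tuples $\x_m$ successively, with $[\x_{m+1}]\subset[\x_m]$ and
\[
d(\x_{m+1})<\tfrac1m+\inf\{d(\y):\y\text{ is bad},\ [\y]\subset[\x_m]\}.
\]
The intervals $[\x_m]$ decrease to an interval $[a,b]$, and $a<b$ by hypothesis.

If $[\y]=[a,b]$, strictness shows that $M(\y)$ and all coordinates of $\y^{[0]}$ lie in $(a,b)$. By continuity and compactness, there is $\varepsilon>0$ such that these numbers lie in $U=(a+\varepsilon,b-\varepsilon)$ whenever
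\begin{equation}\label{eq:ends}
|\min\y-a|<\varepsilon,\qquad|\max\y-b|<\varepsilon .
\end{equation}
Every bad $\y$ with $[\y]\subset[\x_m]$ has $d(\y)>b-a-1/m$. Hence we can fix $K=[\x_m]$ so that all bad tuples in $K^n$ satisfy \eqref{eq:ends}.

Let $j(\y)$ be the number of coordinates of $\y$ outside $U$, and let $j$ be its minimum over the bad tuples in $K^n$. Then $j\ge2$ by \eqref{eq:ends}. Put
\[
S=\sup\{-D_f(\y):\y\in K^n,\ j(\y)=j\}\in(0,\infty).
\]
Let $\y\in K^n$ be bad with $j(\y)=j$. The tuple $\y^{[0]}$ and the $j$ tuples $\y^{[k]}$ with $y_k\notin U$ have fewer than $j$ coordinates outside $U$, so they are not bad. The other $n-j$ tuples $\y^{[k]}$ have exactly $j$ such coordinates. By \eqref{eq:additive}, $-(n-1)D_f(\y)\le(n-j)S$. Taking the supremum gives $(n-1)S\le(n-2)S$, a contradiction.
\end{proof}

In particular, if $M$ is quasi-arithmetic near each point of an open interval $J$, then it is quasi-arithmetic on $J$. Indeed, generators are unique up to a positive affine change, so the local generators can be joined to one function $\varphi$ on $J$. Lemma~\ref{lem:local} then applies to $\pm\varphi$.

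The next lemma and the category argument below adapt standard devices from the theory of the Perron and Denjoy integrals; see~\cite{Saks}.

\begin{lem}\label{lem:perron}
Let $\varphi$ be continuous and strictly increasing on an open interval $J\subset I$, and let $d_\varphi(\x)$ be the length of $\varphi([\x])$. Let $N\subset J$ be such that $\varphi(N)$ is a null set. Suppose that, as $d(\x)\to0$ with $t\in[\x]$, we have $D_\varphi=O(d_\varphi^2)$ for each $t\in N$ and $D_\varphi=o(d_\varphi^2)$ for each $t\in J\setminus N$. Then $D_\varphi=0$ on $J^n$.
\end{lem}

\begin{proof}
After conjugating $M$ by $\varphi$, we may assume $\varphi=\mathrm{id}$, so that $D_\varphi=A-M$. Choose open sets $O_j\supset N$ of measure at most $2^{-j}$, and let $\rho=1+\sum_{j\ge1}\chi_{O_j}$. Let $g$ be a second primitive of this locally integrable function. Fix $\varepsilon>0$ and put $f=\pm\mathrm{id}+\varepsilon g$. Since $f$ is locally Lipschitz, for $\x$ near $(t,\dots,t)$ we have
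\begin{align*}
D_f(\x)&=\Bigl(\frac1n\sum_if(x_i)-f(A(\x))\Bigr)+f(A(\x))-f(M(\x))\\
&\ge\frac\varepsilon2V(\x)\inf_{[\x]}\rho-C_t|A(\x)-M(\x)| .
\end{align*}
Let $t\in[\x]$ and let $d(\x)>0$ be small. If $t\notin N$, the last expression is nonnegative because $\rho\ge1$. If $t\in N$, it is nonnegative because $\inf_{[\x]}\rho\to\infty$. Lemma~\ref{lem:local} gives $\pm D_{\mathrm{id}}+\varepsilon D_g\ge0$ on $J^n$. Now let $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{lem:gap}
Let $[a,b]\subset I$, and let $M$ be quasi-arithmetic on $(a,b)$ with generator $\psi$. Suppose that, for some $p\in\{a,b\}$,
\[
|M(\x)-A(\x)|\le C\|\x-p\|^2,\qquad\x\in[a,b]^n,
\]
where $nC(b-a)\le\frac14$. Then $\psi$ extends continuously to $[a,b]$, has a finite one-sided derivative $\psi'(p)>0$, and
\[
\Bigl|\log\frac{\psi(y)-\psi(p)}{y-p}-\log\psi'(p)\Bigr|\le8nC|y-p|,\qquad y\in[a,b]\setminus\{p\}.
\]
\end{lem}

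\begin{proof}
If $\psi(a+)=-\infty$, continuity gives $M(a,y,\dots,y)=a$ for $y\in(a,b)$, contrary to strictness. The same applies at $b$. So $\psi$ extends to a generator on $[a,b]$. By reflection and translation, assume $p=a=0$ and $\psi(0)=0$.

Fix $y\in(0,b]$ and put $r(z)=\psi^{-1}(z)-yz/\psi(y)$ on $[0,\psi(y)]$. This function vanishes at both endpoints and satisfies
\[
\Bigl|r(A(\bm z))-\frac1n\sum_ir(z_i)\Bigr|\le Cy^2 .
\]
Let $|r|$ attain its maximum $R$ at $z$, and let $z_0$ be an endpoint nearest to $z$. The tuple $(z_0,2z-z_0,z,\dots,z)$ gives $R\le Cy^2+\frac{n-1}nR$, so $R\le nCy^2$.

Write $q(x)=\psi(x)/x$. For $y/2\le x\le y$, the last bound gives $|1-q(x)/q(y)|\le2nCy\le\frac12$, and hence $|\log q(x)-\log q(y)|\le4nCy$. Summing over $y,y/2,y/4,\dots$, we obtain $|\log q(x)-\log q(y)|\le8nCy$ for all $0<x\le y$. Thus $\log q$ has a finite limit at $0$, and the estimate follows.
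\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $F$ be the set of points of $I$ having no neighborhood on which $M$ is quasi-arithmetic. It is closed in $I$, and it suffices to show that it is empty. Suppose otherwise. By \eqref{eq:big} and the bound $|M-A|\le2\|\x-t\|$, the relatively closed sets
\[
F_C=\{t\in F:|M(\x)-A(\x)|\le C\|\x-t\|^2\text{ for all }\x\in I^n\},\quad C=1,2,\dots,
\]
cover $F$. By Baire's theorem, there are $C$ and an open interval $J$ with $\emptyset\ne E\coloneqq F\cap J\subset F_C$. We may assume that $\overline J\subset I$ and $nC|J|\le\frac14$. We construct a generator on $J$, which will contradict $E\neq\emptyset$.

Call the components of $J\setminus E$ \emph{gaps}. On each gap $G$, the mean has a generator $\psi_G$. At least one endpoint of $G$ lies in $E$, and Lemma~\ref{lem:gap} applies at every such endpoint. Define a function $k$ almost everywhere on $J$ as follows. On $E$, put $k=\kappa$. On a gap $G=(a,b)$ with $a,b\in E$, put
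\[
k=\frac{\log\psi_G'(b)-\log\psi_G'(a)}{b-a}.
\]
On the remaining gaps, put $k=0$. Evaluating \eqref{eq:small} at $(t+h,t-h,t,\dots,t)$ shows that $\kappa$ is measurable and $|\kappa|\le nC$ on $E$. On the gaps, $|k|\le16nC$ by Lemma~\ref{lem:gap}.

Let $\omega$ be a primitive of $k$, and let $\Psi$ be a primitive of $e^\omega$. Then $\Psi'$ is Lipschitz. By the choice of $k$, we can normalize each $\psi_G$ so that $\psi_G'(p)=\Psi'(p)$ at every endpoint $p$ of $G$ lying in $E$. For such $p$, Lemma~\ref{lem:gap} gives
\begin{equation}\label{eq:gaperror}
|(\psi_G-\Psi)(y)-(\psi_G-\Psi)(p)|\le C'(y-p)^2,\qquad y\in\overline G,
\end{equation}
with $C'$ independent of $G$.

Let $\mu$ be the measure on $J$ equal to $d\Psi$ on $E$ and to $d\psi_G$ on each gap. It is finite by \eqref{eq:gaperror}, has no atoms, and is positive on every non-degenerate subinterval. Its distribution function $\varphi$ is therefore continuous and strictly increasing, and it generates $M$ on each gap. For $t\in E$ and $y\in J$, let $\ell(t,y)$ be the Lebesgue measure of the set of points between $t$ and $y$ that are not in $E$. Summing \eqref{eq:gaperror} over the gaps gives
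\[
|(\varphi-\Psi)(y)-(\varphi-\Psi)(t)|\le C'\ell(t,y)^2 .
\]
Hence $\varphi(y)=\varphi(t)+e^{\omega(t)}(y-t)+O((y-t)^2)$ at every $t\in E$. By \eqref{eq:big}, $D_\varphi(\x)=O(\|\x-t\|^2)$.

Outside a null set $N\subset E$, each $t\in E$ is a density point of $E$, satisfies $\omega'(t)=\kappa(t)$, and satisfies \eqref{eq:small}. At such a point $\ell(t,y)=o(|y-t|)$, so
\[
\varphi(y)=\varphi(t)+e^{\omega(t)}\bigl(y-t+\tfrac12\kappa(t)(y-t)^2\bigr)+o((y-t)^2).
\]
Since $\frac1n\sum_i(x_i-t)^2-(M(\x)-t)^2=V(\x)+O(\|\x-t\|^3)$, we get
\[
D_\varphi=e^{\omega(t)}\bigl(A-M+\tfrac12\kappa(t)V\bigr)+o(\|\x-t\|^2)=o(\|\x-t\|^2).
\]
If $t\in E\cap[\x]$, then $\|\x-t\|\le d(\x)$, and $d_\varphi(\x)/d(\x)\to e^{\omega(t)}$ as $d(\x)\to0$. Moreover, $\varphi(N)$ has measure $\mu(N)=0$. Thus Lemma~\ref{lem:perron} applies, and $\varphi$ generates $M$ on $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}\textup{(i)}]
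The second-order Taylor polynomial of $M$ at $(t,\dots,t)$ is symmetric. It therefore has the form
\[
t+\alpha(A-t)+\beta(A-t)^2+\tfrac12\kappa V .
\]
Restriction to the diagonal gives $\alpha=1$ and $\beta=0$. So \eqref{eq:big} and \eqref{eq:small} hold for every $t$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{The higher-arity case}\label{sec:nary}

We linearize \eqref{eq:additive} at the arithmetic mean. Let $\e_1,\dots,\e_n$ be the standard basis, let $\one=(1,\dots,1)$, and let $H=\{\vv\in\R^n:\sum_iv_i=0\}$. Define invertible linear maps of $H$ by
\[
R_0\vv=-\vv/n,\qquad R_k\vv=\vv-v_k(\e_k-\one/n),\quad1\le k\le n .
\]
In the Euclidean norm,
\begin{equation}\label{eq:norm}
|R_k\vv|^2=|\vv|^2-(1+1/n)v_k^2,\qquad1\le k\le n .
\end{equation}
Let $B_k\x$ denote the tuple $\x^{[k]}$ formed with the arithmetic mean. For $\x=c\one+\vv$ with $\vv\in H$,
\begin{equation}\label{eq:B}
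B_0\x=c\one+R_0\vv,\qquad B_k\x=(c-v_k/n)\one+R_k\vv,\quad1\le k\le n .
\end{equation}
For functions on a cube $K^n$, where $K$ is a compact interval, put
\[
Lf=\frac1{n-1}\Bigl(n\,f\circ B_0+\sum_{k=1}^nf\circ B_k\Bigr).
\]
Define $L_0$ by the same formula with $R_k$ in place of $B_k$. It acts on functions on any closed ball $\Omega\subset H$ centered at $0$.

By \eqref{eq:additive} for the arithmetic mean, $L$ fixes every function
\[
G_g(\x)\coloneqq\frac1n\sum_ig(x_i)-g(A(\x)).
\]
In particular, $LV=V$. Also $V\circ B_k\le V$ and $V\circ B_0=V/n^2$, so
\begin{equation}\label{eq:contract}
L(V^{3/2})\le\Bigl(1-\frac n{n-1}(n^{-2}-n^{-3})\Bigr)V^{3/2}=(1-n^{-2})V^{3/2}.
\end{equation}
The same estimate holds for $L_0$.

\begin{lem}\label{lem:correct}
Let $f$ be continuous on $K^n$ with $|f-Lf|\le CV^{3/2}$. There is exactly one continuous $f^*$ with $Lf^*=f^*$ and $f-f^*=O(V^{3/2})$, and it satisfies $|f-f^*|\le n^2CV^{3/2}$. The same holds for $L_0$ on $\Omega$.
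\end{lem}

\begin{proof}
Since $L$ is positive, \eqref{eq:contract} gives $|L^mf-L^{m+1}f|\le C(1-n^{-2})^mV^{3/2}$. Take $f^*=\lim_m L^mf$. By \eqref{eq:contract}, a function that is fixed by $L$ and is $O(V^{3/2})$ vanishes. This proves uniqueness.
\end{proof}

The next lemma is where $n\ge3$ is needed. Its first step is the classical argument for the Choquet--Deny theorem~\cite{CD}.

\begin{lem}\label{lem:liouville}
Let $n\ge3$. If $f$ is continuous on $\Omega$, $L_0f=f$ and $f=O(V)$, then $f$ is a constant multiple of $V$.
\end{lem}

\begin{proof}
The bounded continuous function $h=f/V$ on $\Omega\setminus\{0\}$ satisfies
\begin{equation}\label{eq:harmonic}
h(\vv)=\sum_{k=0}^np_k(\vv)h(R_k\vv).
\end{equation}
The weights are positive, have sum $1$, and are unchanged when $\vv$ is multiplied by a nonzero scalar. Moreover, $p_0=1/(n(n-1))$ is constant. Since $R_0$ is scalar, $w=h\circ R_0-h$ also satisfies \eqref{eq:harmonic}. With $S=\sup w$, this gives
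\[
S-w(R_0\vv)\le(S-w(\vv))/p_0 .
\]
If $S>0$, then for every $m$ we can choose $\vv$ with $w(R_0^j\vv)>S/2$ for $0\le j<m$. Then $h(R_0^m\vv)-h(\vv)>mS/2$, contrary to boundedness. Thus $w\le0$, and likewise $w\ge0$.

Consequently $h$ extends to a continuous $R_0$-invariant solution of \eqref{eq:harmonic} on $H\setminus\{0\}$. It attains its maximum on a nonempty set $Z$, closed in $H\setminus\{0\}$, with $R_0Z=Z$ and $R_kZ\subset Z$. We claim that
\begin{equation}\label{eq:project}
\vv\in Z,\ v_i\ne v_j\quad\Longrightarrow\quad\tfrac12(v_i-v_j)(\e_i-\e_j)\in Z .
\end{equation}
The set $\{\bm z\in Z:z_i-z_j=v_i-v_j\}$ is closed in $H$, so it has an element $\bm z$ of least norm. It is preserved by $R_k$ for $k\notin\{0,i,j\}$. By \eqref{eq:norm}, $z_k=0$ for these $k$, which proves \eqref{eq:project}.

Let $\Lambda=\{r\ne0:r(\e_1-\e_2)\in Z\}$. Any $\vv\in Z$ has $v_1\ne v_j$ for some $j$. Applying \eqref{eq:project} with the indices $(1,j)$ and then $(1,2)$ shows that $\Lambda\ne\emptyset$. For $\vv=r(\e_1-\e_2)$, the first two coordinates of $R_1\vv$ differ by $r$, and those of $R_1^2\vv$ differ by $r(n-1)/n$. Hence the closed multiplicative semigroup $\Gamma=\{a\in\R^\times:a\Lambda\subset\Lambda\}$ contains
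\[
-n,\qquad-\frac1n,\qquad\frac12,\qquad\frac{n-1}{2n}.
\]
The group $\R^\times/\langle-n\rangle$ is compact, and a nonempty closed subsemigroup of a compact group is a subgroup. So $\Gamma$ is a group, and it contains $n^2$ and $(n-1)^2$. For $n\ge3$ these are coprime integers greater than $1$, and they generate a dense subgroup of $(0,\infty)$. Since also $-n\in\Gamma$, we get $\Gamma=\R^\times$.

Thus $h$ attains its maximum at $\e_1-\e_2$. The same is true of $-h$, so $h$ is constant.
\end{proof}

\begin{lem}\label{lem:linear}
Let $n\ge3$, and let $f$ be continuous on $K^n$ with $Lf=f$ and $|f|\le CV$. For every non-degenerate compact interval $K_0$ in the interior of $K$, there is a function $g$ with Lipschitz derivative such that $f=G_g$ on $K_0^n$.
\end{lem}

\begin{proof}
Choose a compact interval $K_1$ in the interior of $K$ and a ball $\Omega$ such that $c\one+\Omega\subset K_1^n$ for all $c\in K_0$. Let $\rho_\eta$ be a smooth probability density supported in $[-\eta,\eta]$. For small $\eta$, put
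\[
f_\eta(\x)=\int f(\x+\tau\one)\rho_\eta(\tau)\,d\tau,\qquad\x\in K_1^n .
\]
Since $L$ commutes with translation along $\one$, we have $Lf_\eta=f_\eta$. Also $|f_\eta|\le CV$ and
\begin{equation}\label{eq:smooth}
|f_\eta(\x+\tau\one)-f_\eta(\x)|\le C_\eta|\tau|V(\x).
\end{equation}
For $c\in K_0$, let $E_c(\vv)=f_\eta(c\one+\vv)$ on $\Omega$. By \eqref{eq:B} and \eqref{eq:smooth}, $E_c-L_0E_c=O(V^{3/2})$, uniformly in $c$. Lemmas~\ref{lem:correct} and~\ref{lem:liouville} give
\[
E_c=\tfrac12\kappa_\eta(c)V+O(V^{3/2}),
\]
again uniformly in $c$. Here $|\kappa_\eta|\le2C$, and $\kappa_\eta$ is Lipschitz by \eqref{eq:smooth}.

Let $g_\eta''=\kappa_\eta$, with $g_\eta$ and $g_\eta'$ vanishing at the left endpoint of $K_0$. Taylor's formula gives $f_\eta-G_{g_\eta}=O(V^{3/2})$ on $K_0^n$. Both functions are fixed by $L$, so they are equal by Lemma~\ref{lem:correct}. Finally, $f_\eta\to f$ as $\eta\to0$. Since $|g_\eta''|\le2C$, a subsequence of $(g_\eta)$ converges in $C^1(K_0)$ to a function $g$ with Lipschitz derivative, and $f=G_g$.
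\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}\textup{(ii)}]
Let $f=M-A=-D_{\mathrm{id}}$, and fix a compact interval $K\subset I$. Since $M$ is a symmetric mean, $f$ and $\nabla f$ vanish on the diagonal. Thus $|\nabla f|=O(d)$ and $f=O(d^2)$ on $K^n$. In particular, \eqref{eq:big} holds at every point.

It also follows that $\x^{[k]}-B_k\x=O(d(\x)^2)$, first for $1\le k\le n$ and then for $k=0$. Both tuples lie in the cube $[\x]^n$, on which $|\nabla f|=O(d(\x))$. Therefore \eqref{eq:additive} gives $f-Lf=O(d^3)=O(V^{3/2})$.

By Lemmas~\ref{lem:correct} and~\ref{lem:linear}, for every compact interval $K_0$ in the interior of $K$,
\[
M=A+G_g+O(d^3)\quad\text{on }K_0^n,
\]
where $g'$ is Lipschitz. For almost every $t\in K_0$, the derivative $g''(t)$ exists, and then $G_g(\x)=\frac12g''(t)V(\x)+o(\|\x-t\|^2)$. So \eqref{eq:small} holds almost everywhere in $I$, and Proposition~\ref{prop:criterion} completes the proof.
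\end{proof}

\section{Stable means and invariant pairs}\label{sec:applications}

Theorem~\ref{thm:example} and Acz\'el's theorem, recalled in Section~\ref{sec:history}, answer the question in~\cite{RF}.

\begin{cor}
There is a continuously differentiable, symmetric, homogeneous, strictly increasing stable mean on $(0,\infty)$ that does not satisfy \eqref{eq:bisym}.
\end{cor}

Let $M$ and $N$ be continuous symmetric means on $(0,\infty)$, of two and three variables respectively. Horwitz~\cite{Horwitz} studies the two types of invariance
\begin{align}
N(M(x,y),M(x,z),M(y,z))&=N(x,y,z),\label{eq:type1}\\
N(x,M(x,y),y)&=M(x,y).\label{eq:type2}
\end{align}
For $M$ strict and nondecreasing, he proves that the iterates of
\[
T(x,y,z)=(M(x,y),M(x,z),M(y,z))
\]
converge to a point of the diagonal, and that the common limit is the unique continuous symmetric mean $N$ satisfying \eqref{eq:type1}. He conjectures that both equations hold only when $M$ and $N$ are quasi-arithmetic with a common generator.

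\begin{cor}
Horwitz's conjecture is false, even if $M$ is homogeneous and continuously differentiable. It is true if $M$ and $N$ are strictly increasing and $M$ is twice differentiable at every point of the diagonal.
\end{cor}

\begin{proof}
Let $M$ be the mean of Theorem~\ref{thm:example}, and let $N$ be the corresponding solution of \eqref{eq:type1}. By \eqref{eq:aumann}, $T$ maps a chain $(x,u,y)$ to a chain with the same middle term. Hence $N(x,u,y)=u$, which is \eqref{eq:type2}. This proves the first assertion.

For the second, let $x<y$, and put $u=M(x,y)$, $p=M(x,u)$ and $q=M(u,y)$. The two equations give $N(p,u,q)=N(x,u,y)=u$. If $M(p,q)>u$, choose $q'\in(u,q)$ with $M(p,q')=u$. Then \eqref{eq:type2} gives $N(p,u,q')=u$, contrary to strict increase. The case $M(p,q)<u$ is excluded by increasing $p$ instead. So $M$ is balanced, and by Theorem~\ref{thm:rigid} it has a generator $\varphi$. Since $T$ preserves $\varphi(x)+\varphi(y)+\varphi(z)$, the limit $N$ has the same generator.
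\end{proof}

\section{Further questions}\label{sec:questions}

\subsection{Low regularity in higher arity}

Kiss and Nagy~\cite{KissNagy} pose the existence question for every $n$, requiring strict inequalities only for tuples with pairwise distinct coordinates. With that convention, the second smallest coordinate is already a balanced example for $n\ge3$, and the substantial case is $n=2$. With our stronger notion of strictness, Theorem~\ref{thm:rigid} leaves the following question open.

\begin{question}
For $n\ge3$, is every continuous, symmetric, strict, balanced mean quasi-arithmetic? Is this true for continuously differentiable means?
\end{question}

\subsection{Automatic continuity}

Burai, G.~Kiss and Szokol~\cite{BKS} proved that a symmetric, strictly increasing, bisymmetric mean is continuous. Our proof of Theorem~\ref{thm:general} uses continuity from Lemma~\ref{lem:fixed} onward.

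\begin{question}
Must a symmetric, strictly increasing, balanced binary mean be continuous?
\end{question}

\end{document}
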